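# Surface localization of plasmons without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Kang, Miyanishi and Nakazawa proved that the plasmons of a three-dimensional domain decay off the boundary almost surely at the rate $j^{-1/2}$. They also proved that cloaking by anomalous localized resonance does not occur on strictly convex domains. For almost every smooth domain, of any shape or topology, we improve the rate to $j^{-3/4}$ up to a logarithm, and we rule out cloaking. The underlying mean-square estimate is sharp up to the logarithm, and it fails on some exceptional domains. We also settle the questions these authors raised about the torus: axially symmetric plasmons of size at least $cj^{-1/2}$ exist, but cloaking does not occur.

## 1. Introduction

### Setting

A *domain* is a bounded connected open set $\Omega\subset\mathbb R^3$ with $C^\infty$ boundary $\Sigma$ and outer unit normal $\nu$. Put $\Gamma_z(x)=1/(4\pi|x-z|)$ and
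$$S\varphi(z)=\int_\Sigma\Gamma_z\varphi\,d\sigma,\qquad K^*\varphi(x)=\int_\Sigma\frac{(x-y)\cdot\nu(x)}{4\pi|x-y|^3}\varphi(y)\,d\sigma(y).$$
With $+$ denoting the exterior side,
$$\partial_\nu S\varphi|_\pm=(\mp\tfrac12-K^*)\varphi. \tag{1.1}$$

The Neumann–Poincaré operator $K^*$ is compact and self-adjoint on $H^{-1/2}(\Sigma)$ for the equivalent inner product $\langle\varphi,\psi\rangle_*=\langle S\varphi,\psi\rangle$. Let $\lambda_j$ be its nonzero eigenvalues, ordered by decreasing modulus, and let $\varphi_j$ be orthonormal eigenfunctions. The *plasmons* are $u_j=S\varphi_j$. Weyl's law [M, MR] gives
$$|\lambda_j|\asymp j^{-1/2}. \tag{1.2}$$
Throughout, $Q$ is a compact set disjoint from the boundary and $k\ge0$ is an integer. As in [AKMN], *almost surely* means along a set of indices $j$ of density one.

Let $\varepsilon_\delta=-1+i\delta$ in $\Omega$ and $\varepsilon_\delta=1$ outside. Let $U_\delta$ be the decaying solution of $\operatorname{div}(\varepsilon_\delta\nabla U_\delta)=\mathsf s$, where the source $\mathsf s$ has compact support outside $\overline\Omega$. *Cloaking by anomalous localized resonance* (CALR) means that, as $\delta\downarrow0$, the dissipated power $E_\delta=\delta\|\nabla U_\delta\|^2_{L^2(\Omega)}$ tends to infinity while $U_\delta$ stays bounded outside some ball [ACKLM].

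### Previous results

Ando, Kang, Miyanishi and Nakazawa [AKMN] obtained the following.

* For any $C^{1,\alpha}$ boundary, $\sum_j\|u_j\|^2_{C^k(Q)}<\infty$. Hence $\|u_j\|_{C^k(Q)}$ is $o(1)$, and is $o(j^{-1/2})$ almost surely.
* For smooth strictly convex domains the decay is $O(j^{-\infty})$, and CALR does not occur if $K^*$ is injective. Related stability results for strictly convex interfaces are in [KLO, N].
* Their computations on a torus suggest a slowly decaying subsequence of axially symmetric plasmons. They ask for a rigorous treatment and raise the possibility of CALR on tori.

Motivated by the last item, Fukushima and Kang [FK] found the asymptotics of the eigenvalues with axially symmetric eigenfunctions. Chen, Gao and Liu [CGL] extended the almost sure rate $j^{-1/2}$ to Maxwell's equations. I know of no earlier improvement of that rate for non-convex domains, and of no earlier answer to the torus questions.

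### New results

Given any domain $\Omega$, choose $R_0$ with $\overline\Omega\subset\{|x|<R_0\}$. For small real $t$, let $\Omega_t$ be the domain bounded by the image of
$$X_t(x)=x+t\,a(x)\nu(x),\qquad a(x)=R_0^2-|x|^2,\qquad x\in\Sigma. \tag{1.3}$$

**Theorem 1.** *For every domain $\Omega$ there is $t_0>0$ such that the following hold on $\Omega_t$ for almost every $t\in(-t_0,t_0)$.*

*(a) For all $Q$, $k$ and $\epsilon>0$,*
$$\sum_{j\ge2}\frac{j^{1/2}}{(\log j)^{1+\epsilon}}\|u_j\|^2_{C^k(Q)}<\infty. \tag{1.4}$$
*Consequently*
$$\|u_j\|_{C^k(Q)}=o\big(j^{-3/4}(\log j)^{1/2+\epsilon}\big)\quad\text{almost surely},$$
*and $\|u_j\|_{C^k(Q)}=o\big(j^{-1/4}(\log j)^{1/2+\epsilon}\big)$ along the full sequence.*

*(b) CALR does not occur for any source.*

The proof gives more. Write the surfaces near $\Sigma$ as normal graphs of smooth, $C^2$-small functions $h$. Then the exceptional set meets every line $h+\mathbb Ra$ in a null set. In this sense Theorem 1 holds for *almost every domain*.

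The next theorem shows that the power $j^{1/2}$ in (1.4) is optimal and that an exceptional set is unavoidable there.

**Theorem 2.** *(a) There is a nonempty $C^3$-open set of domains $\Omega$ such that, for almost every small $t$, the plasmons of $\Omega_t$ satisfy*
$$\limsup_{N\to\infty}N^{1/2}\sum_{j\ge N}\|u_j\|^2_{C(Q)}>0$$
*for every closed ball $Q$ disjoint from $\partial\Omega_t$. In particular $\sum_j j^{1/2}\|u_j\|_{C(Q)}^2=\infty$.*

*(b) Let $\Omega$ be convex, with a flat disc in its boundary. For every $\beta>0$ there is $z\notin\overline\Omega$ with $\sum_j j^\beta|u_j(z)|^2=\infty$.*

On tori there is no exceptional set. Consider
$$X(\theta,\phi)=\big((\varrho+\cos\theta)\cos\phi,\ (\varrho+\cos\theta)\sin\phi,\ \sin\theta\big),\qquad\varrho>1. \tag{1.5}$$
Choose each $\varphi_j$ either axially symmetric or orthogonal to all axially symmetric functions.

**Theorem 3.** *On every torus (1.5), for every closed ball $Q$ disjoint from it and every $k$:*

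*(a) $\sum_{j\ge N}\|u_j\|^2_{C^k(Q)}\asymp N^{-1/2}$.*

*(b) There are $c,C>0$ such that, for all large $N$, some axially symmetric plasmon with $N\le j\le CN$ has $\|u_j\|_{C(Q)}\ge cj^{-1/2}$.*

*(c) $\|u_j\|_{C^k(Q)}=O(j^{-1/2+\epsilon})$ along the full sequence, for every $\epsilon>0$.*

*(d) CALR does not occur, even along a sequence $\delta_n\to0$.*

Part (b) proves the slow decay suggested in [AKMN]. It also shows that "almost surely" cannot be deleted from their theorem.

Our results require smooth boundaries. Optimality in Theorem 1 is proved for the mean-square estimate (1.4); we do not claim it for the almost sure exponent $3/4$.

### Method and credit

The operator $K^*$ fails to be elliptic exactly at the covectors that annihilate an asymptotic direction of $\Sigma$. The key observation is that, on every surface, (1.3) strictly increases the symbol at all such covectors. Complex $t$ then acts as absorption, and a positive harmonic function of $t$ controls the spectral measure.

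This is a form of spectral averaging (see [CHM]). Complex deformations of zeroth-order operators appear in [GZ]. Our treatment of compact errors is inspired by the spectral points of positive type of [LMM]. The conormal states and escape function of Sections 5 and 6 are modelled on the theory of internal waves [CS, DZ]. Resonance at flat interfaces was studied by reflection in [N].

**Notation.** The pairing $\langle\cdot,\cdot\rangle$ is that of $L^2(\Sigma)$, linear in the first slot. We put $\Lambda=(1-\Delta_\Sigma)^{1/2}$, $\|w\|_s=\|\Lambda^sw\|_{L^2}$ and $\|w\|=\|w\|_0$. We write $\Psi^m$ for the pseudodifferential operators of order $m$ and type $(1,0)$.

Fix a real $\kappa\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. For $m\ge0$, the operators $R^m(1-\kappa(\Lambda/R))$, $R\ge1$, are bounded in $\Psi^m$ [T, Ch. XII].

## 2. Monotone deformations

Let $\mathrm{II}$ be the second fundamental form, positive on spheres. A tangent vector $v\ne0$ is *asymptotic* if $\mathrm{II}(v,v)=0$.

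Consider a smooth map $(t,x)\mapsto X_t(x)\in\mathbb C^3$, defined for $x\in\Sigma$ and complex $t$ near $0$. Assume it is holomorphic in $t$, real for real $t$, and satisfies $X_0(x)=x$. For real $t$, let $\mathrm{II}_t$ be the pulled-back second fundamental form of $\partial\Omega_t=X_t(\Sigma)$. We call the family *admissible* if
$$\partial_t\mathrm{II}_t(v,v)|_{t=0}>0\quad\text{for every asymptotic }v. \tag{2.1}$$

**Lemma 4.** *The family (1.3) is admissible for every domain. On the torus (1.5), the family of reparametrizations $X(\theta-t\sin\theta,\phi)$ is admissible.*

*Proof.* Let $\gamma$ be a geodesic with $\gamma'(0)=v$ asymptotic. Then $\gamma''(0)=-\mathrm{II}(v,v)\nu=0$ in $\mathbb R^3$. With primes denoting derivatives along $\gamma$ at $0$,
$$\mathrm{II}_t(v,v)=-\nu_t\cdot(X_t\circ\gamma)''=-t\,\nu_t\cdot(a\nu)''.$$
We have $\nu\cdot\nu'=0$, $\nu\cdot\nu''=-|\nu'|^2$ and $a''=-2|v|^2$. So the derivative in (2.1) equals $2|v|^2+a|\nu'|^2>0$.

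On the torus, $\mathrm{II}=d\theta^2+\ell(\theta)\,d\phi^2$ with $\ell=\cos\theta\,(\varrho+\cos\theta)$. Hence
$$\partial_t\mathrm{II}_t|_{t=0}=-2\cos\theta\,d\theta^2-\ell'\sin\theta\,d\phi^2.$$
On asymptotic vectors, $d\theta^2=-\ell\,d\phi^2$ and $d\phi\neq0$. So (2.1) follows from
$$2\ell\cos\theta-\ell'\sin\theta=\varrho(1+\cos^2\theta)+2\cos\theta>0.\qquad\square \tag{2.2}$$

Fix an admissible family. Put
$$D_t(x,y)=\Big(\sum_i(X^i_t(x)-X^i_t(y))^2\Big)^{1/2}=|x-y|\,(1+O(|t|)),$$
and let $n_t=\partial_1X_t\times\partial_2X_t$ in a positive orthonormal frame of $\Sigma$. Let $S_t$ and $K_t$ be the operators on $\Sigma$ with kernels
$$\frac1{4\pi D_t(x,y)}\qquad\text{and}\qquad\frac{(X_t(y)-X_t(x))\cdot n_t(y)}{4\pi D_t(x,y)^3}.$$
The second numerator vanishes to second order on the diagonal, also for complex $t$. So in local coordinates, with $z=x-y$, the derivatives $\partial_x^\alpha\partial_z^\beta$ of both kernels are $O(|z|^{-1-|\beta|})$, uniformly for small $|t|$.

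It follows that $S_t$ and $K_t$ are bounded families in $\Psi^{-1}$. They are weakly holomorphic, hence holomorphic as maps $H^s\to H^{s+1}$ for every $s$. Define
$$A(t)=\Lambda S_t\Lambda\in\Psi^1,\qquad P(t)=\Lambda K_tS_t\Lambda\in\Psi^0 .$$

For real $t$, associate with a density $\varphi$ on $\partial\Omega_t$ the function $w=\Lambda^{-1}(|n_t|\,\varphi\circ X_t)$. A change of variables gives
$$\langle\varphi,\varphi\rangle_*=\langle A(t)w,w\rangle,\qquad\langle K^*\varphi,\varphi\rangle_*=\langle P(t)w,w\rangle .$$
Thus $P(t)$ is self-adjoint on $L^2$, and $\langle A(t)w,w\rangle\asymp\|w\|_{1/2}^2$. The eigenfunctions $\varphi_j$ become smooth $A(t)$-orthonormal solutions of
$$P(t)w_j=\lambda_jA(t)w_j .$$
The kernel of $K^*$ corresponds to $\ker P(t)\cap H^{1/2}$.

On any smooth surface, the single layer and Neumann–Poincaré operators are classical. Their principal symbols are $1/(2|\xi|)$ and $\mathrm{II}(v_\xi,v_\xi)/(4|\xi|)$, where $v_\xi$ is a unit vector annihilated by $\xi$ [M, MR]. So for real $t$ the principal symbol of $P(t)$ is
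$$p_t(x,\xi)=m_t(x,\xi)\,\mathrm{II}_t(v_\xi,v_\xi),\qquad m_t>0. \tag{2.3}$$

By (2.1) and compactness of the cosphere bundle, $\partial_tp_t+Mp_t^2>0$ at $t=0$ for some $M$. Gårding's inequality and norm continuity in $t$ give $r>0$ such that
$$\langle P'(t)w,w\rangle+M\|P(t)w\|^2\ge c\|w\|^2-C\|w\|^2_{-1/2}\qquad(-r\le t\le r). \tag{2.4}$$

For $t=\tau+i\eta$ we have $P(t)=P(\tau)+i\eta P'(\tau)+O(\eta^2)$. Hence
$$|\eta\langle P'(\tau)w,w\rangle|\le\|P(t)w\|\|w\|+C\eta^2\|w\|^2,\qquad\|P(\tau)w\|\le\|P(t)w\|+C|\eta|\|w\|.$$
Insert these in (2.4), decrease $r$, and use $\|w\|_{-1/2}^2\le\|w\|\|w\|_{-1}$. The result is
$$\|w\|\le C|\operatorname{Im}t|^{-1}\|P(t)w\|+C\|w\|_{-1}\qquad(|t|\le r,\ t\notin\mathbb R). \tag{2.5}$$

## 3. The averaging estimate

Define
$$\mathcal D_\delta(\Omega)=\sum_j\frac{\delta}{\lambda_j^2+\delta^2}\|\varphi_j\|^2_{H^{-9/4}(\partial\Omega)}.$$
Note that $\|\varphi_j\|_{H^{-9/4}(\partial\Omega_t)}\asymp\|w_j\|_{-5/4}$, uniformly for small $t$.

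**Proposition 5.** *For every admissible family there is $t_0>0$ with the following property. Each real $t_1$ with $0<|t_1|<t_0$ lies in an open interval $J$ on which there are measurable functions $H_\delta$ with*
$$\mathcal D_\delta(\Omega_t)\le H_\delta(t),\qquad\sup_{0<\delta<1}\int_JH_\delta(t)\,dt<\infty .$$
*Moreover, for almost every $t\in J$, the kernel of $K^*$ on $\partial\Omega_t$ is finite-dimensional and consists of smooth functions.*

The obstacle is the compact error in (2.4). The next lemma shows that, for small $t\ne0$, the only remaining obstruction is a smooth kernel that persists as $t$ varies.

**Lemma 6.** *There is $t_0>0$ such that the following holds for each real $t_1$ with $0<|t_1|<t_0$. There are $n\ge0$ linearly independent functions $e_1(t),\dots,e_n(t)$, holomorphic near $t_1$ with values in every $H^s$, such that $P(t)e_i(t)=0$. With $\mathcal N=\operatorname{span}\{e_i(t_1)\}$,*
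$$\langle P'(t_1)w,w\rangle>0\quad\text{whenever }w\in L^2,\ P(t_1)w=0,\ w\notin\mathcal N. \tag{3.1}$$

*Proof.* **Step 1: a shift-invariant space.** Write $P(t)=\sum_m t^mP_m$. Decreasing $r$, assume $\|P_m\|_{L^2\to L^2}\le C(2r)^{-m}$. On $\ell^2(\mathbb N_0;L^2)$, let $T$ be the backward shift, and define the bounded Hermitian form
$$[x,y]=\sum_{m,l\ge0}r^{m+l}\langle P_{m+l+1}x_m,y_l\rangle .$$
For $|t|<r$ put $\iota_tw=((t/r)^mw)_{m\ge0}$. These vectors make up $\ker(T-t/r)$. For real $t\ne t'$,
$$[\iota_tw,\iota_{t'}w']=\Big\langle\frac{P(t)-P(t')}{t-t'}w,w'\Big\rangle,\qquad[\iota_tw,\iota_tw]=\langle P'(t)w,w\rangle. \tag{3.2}$$

For $t\in(-r,r)$, let $C_t$ be the compression of $P'(t)$ to $\ker P(t)\subset L^2$. Let $Z_t$ be the spectral subspace of $C_t$ for $(-\infty,0]$. Let $\mathcal M$ be the closed span of all the spaces $\iota_tZ_t$.

By (3.2), these spaces are nonpositive and mutually orthogonal for $[\cdot,\cdot]$. So $T\mathcal M\subset\mathcal M$, and every $x\in\mathcal M$ satisfies
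$$[x,x]\le0,\qquad\sum_mr^mP_mx_m=0. \tag{3.3}$$

**Step 2: the shift is semi-Fredholm on $\mathcal M$.** Isolating the terms of (3.3) that contain only $x_0$ gives
$$\langle P_1x_0,x_0\rangle\le C\|x\|\|Tx\|,\qquad \|P_0x_0\|\le C\|Tx\|.$$
Use (2.4) at $t=0$ and the identity $\|x\|^2=\|x_0\|^2+\|Tx\|^2$. We get
$$\|x\|\le C(\|Tx\|+\|x_0\|_{-1/2}),\qquad x\in\mathcal M .$$
The map $x\mapsto x_0\in H^{-1/2}$ is compact. Hence $T|_{\mathcal M}$ has closed range and finite-dimensional kernel.

For such an operator, $\dim\ker(T|_{\mathcal M}-\zeta)$ is finite and constant for small $\zeta\neq0$ [K, Theorem IV.5.31]. Call this constant $n$, and choose $t_0<r$ so that it is the dimension for $0<|\zeta|<t_0/r$.

Let $T_1=T|_{\mathcal M}-t_1/r$. Choose a bounded $B$ with $BT_1=I-\pi$, where $\pi$ projects onto $\ker T_1$. For small $\zeta$,
$$\ker(T_1-\zeta)\subset(I-\zeta B)^{-1}\ker T_1,$$
and the dimensions force equality. So near $t_1$ the space $\ker(T|_{\mathcal M}-t/r)$ has a holomorphic basis $\iota_te_i(t)$, with $e_i(t)\in L^2$. By (3.3), $P(t)e_i(t)=0$. By construction, $Z_{t_1}\subset\mathcal N$.

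**Step 3: positivity.** Differentiating $P(t)e_i(t)=0$ gives $P'(t_1)e_i=-P(t_1)e_i'$, which is orthogonal to $\ker P(t_1)$. Thus
$$\mathcal N\subset\ker C_{t_1}\subset Z_{t_1}\subset\mathcal N.$$
So $C_{t_1}\ge0$, with kernel exactly $\mathcal N$. This is (3.1).

**Step 4: smoothness.** Suppose $e=e_i$ is holomorphic with values in $H^s$ on a disc centred at $t_1$. Put $\Lambda_R=\Lambda^{s+1}\kappa(\Lambda/R)$. Then $P(t)\Lambda_Re(t)=[P(t),\Lambda_R]e(t)$ is bounded in $L^2$ uniformly in $R$, and $\Lambda_Re(t)$ is bounded in $H^{-1}$.

On any smaller circle $|t-t_1|=\rho$, (2.5) therefore gives $\|\Lambda_Re(t)\|\le C/|\operatorname{Im}t|$. On that circle $|(t-t_1)^2-\rho^2|=2\rho|\operatorname{Im}t|$. Apply the maximum principle to $((t-t_1)^2-\rho^2)\Lambda_Re(t)$ and let $R\to\infty$. It follows that $e$ is locally bounded, hence holomorphic, in $H^{s+1}$ on the original disc. Induction from $s=0$ completes the proof. $\square$

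*Proof of Proposition 5.* **Step 1: removing the persistent kernel.** Put $f_i(t)=A(t)e_i(t)$ and
$$\widehat P(t)=P(t)+\sum_{i=1}^n\langle\,\cdot\,,f_i(\bar t)\rangle f_i(t).$$
This is a holomorphic smoothing perturbation of $P(t)$, and it is self-adjoint for real $t$.

For real $t$ we have $\langle w_j,f_i\rangle=\lambda_j^{-1}\langle Pw_j,e_i\rangle=0$. So we still have $\widehat Pw_j=\lambda_jAw_j$. Pair the equation $\widehat Pw=0$ with the $e_l$, and use that the matrix $\langle Ae_i,e_l\rangle$ is positive definite. This gives
$$\ker\widehat P(t)=\{w\in\ker P(t):\langle w,f_i(t)\rangle=0\text{ for all }i\}. \tag{3.4}$$
At $t_1$, this space meets $\mathcal N$ only in $0$, and on it $\langle\widehat P'w,w\rangle=\langle P'w,w\rangle$. By (3.1), this form is positive on its nonzero elements.

We claim that at $t_1$, for some $M_1,c>0$,
$$\widehat P'+2M_1\widehat P^2\ge c\quad\text{on }L^2. \tag{3.5}$$
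Otherwise there are unit vectors $v_m$ with $\widehat Pv_m\to0$ and $\limsup\langle\widehat P'v_m,v_m\rangle\le0$. Pass to a weak limit $v\in\ker\widehat P$ and write $v_m=v+y_m$. Then $\widehat Py_m\to0$ and $\|y_m\|_{-1/2}\to0$.

Inequality (2.4) holds for $\widehat P$ with other constants, because the perturbation is smoothing. Hence
$$\langle\widehat P'v_m,v_m\rangle\ge\langle\widehat P'v,v\rangle+c\|y_m\|^2+o(1).$$
This forces $v=0$ and $y_m\to0$, a contradiction.

**Step 2: a positive harmonic function.** Put
$$G(t)=I+(t-t_1)M_1\widehat P(t_1),\qquad L_\delta(t)=G(t)\big(\widehat P(t)+i\delta A(t)\big)G(t).$$
Near $t_1$, the operators $G(t)^{\pm1}$ are uniformly bounded on $H^s$ for $|s|\le2$.

The family $G\widehat PG$ is self-adjoint for real $t$, and its derivative at $t_1$ is the operator in (3.5). By continuity, the real part of $GAG$ is coercive on $H^{1/2}$ near $t_1$. So there are $\rho,c>0$, independent of $\delta$, such that
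$$\operatorname{Im}\langle L_\delta(t)w,w\rangle\ge c\,(\operatorname{Im}t)\|w\|^2+c\,\delta\|w\|^2_{1/2} \tag{3.6}$$
on the closed half-disc $|t-t_1|\le\rho$, $\operatorname{Im}t\ge0$. By Lax–Milgram, $L_\delta(t):H^{1/2}\to H^{-1/2}$ is invertible there.

For $g\in L^2$, put $w=L_\delta(t)^{-1}g$ and
$$h_g(t)=-\operatorname{Im}\langle L_\delta(t)^{-1}g,g\rangle=\operatorname{Im}\langle L_\delta(t)w,w\rangle .$$
This function is nonnegative, harmonic in the half-disc, and continuous up to its boundary.

By (3.6), $\|w\|\le\|g\|/(c\operatorname{Im}t)$. Hence $h_g(t_1+i\rho/2)\le C\|g\|^2$. Harmonic measure seen from $t_1+i\rho/2$ dominates a multiple of Lebesgue measure on $J=(t_1-\rho/2,t_1+\rho/2)$. Therefore
$$\int_Jh_g(t)\,dt\le C\|g\|^2,\quad\text{uniformly in }\delta. \tag{3.7}$$

**Step 3: summation.** For real $t$, the operator $A^{-1}\widehat P$ is compact and self-adjoint on $H^{1/2}$ with the inner product $\langle A\cdot,\cdot\rangle$. Extend $\{w_j\}$ to an orthonormal eigenbasis $\{\widehat w_l\}$, with eigenvalues $\widehat\lambda_l$. Then
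$$h_g(t)=\sum_l\frac{\delta}{\widehat\lambda_l^2+\delta^2}\,|\langle g,G(t)^{-1}\widehat w_l\rangle|^2 .$$
Sum this over $g=\Lambda^{-5/4}g_m$, where $(g_m)$ is an orthonormal basis of $L^2$. Since $\dim\Sigma=2$, we have $\sum_m\|\Lambda^{-5/4}g_m\|^2<\infty$. By (3.7), the measurable functions
$$\sum_l\frac{\delta}{\widehat\lambda_l^2+\delta^2}\|G(t)^{-1}\widehat w_l\|_{-5/4}^2$$
have uniformly bounded integrals over $J$. A constant multiple of them serves as $H_\delta$.

By Fatou's lemma, $\liminf_mH_{2^{-m}}(t)<\infty$ for almost every $t$. For such $t$ no $\widehat\lambda_l$ vanishes. Then (3.4) gives $\ker P(t)\cap H^{1/2}=\operatorname{span}\{e_i(t)\}$. $\square$

## 4. Proof of Theorem 1

The function $\Gamma_z$ is smooth on the boundary when $z\in Q$. Hence, for every $s$,
$$\|u_j\|_{C^k(Q)}\le C_{Q,k,s}\|\varphi_j\|_{H^{-s}}. \tag{4.1}$$
Apply Lemma 4 and Proposition 5, covering $0<|t|<t_0$ by countably many intervals $J$. Tonelli's theorem and Fatou's lemma give, for almost every $t$,
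$$\sum_{m\ge1}m^{-1-\epsilon}\mathcal D_{2^{-m}}(\Omega_t)<\infty\ \ \text{for all }\epsilon>0,\qquad\liminf_{\delta\to0}\mathcal D_\delta(\Omega_t)<\infty. \tag{4.2}$$

**(a)** If $\delta=2^{-m}$ and $4^m\le j<4^{m+1}$, then $\delta/(\lambda_j^2+\delta^2)\ge cj^{1/2}$ by (1.2). So (4.1) and (4.2) give (1.4).

Thus the sequence $j^{1/4}(\log j)^{-1/2-\epsilon}\|u_j\|_{C^k(Q)}$ is square summable. A square summable sequence is $o(1)$, and is $o(j^{-1/2})$ almost surely [AKMN, Lemma 2.1]. This gives both rates.

**(b)** Let $F$ be the Newtonian potential of the source. By (1.1), $U_\delta=F+S\psi_\delta$, where
$$(K^*-\zeta)\psi_\delta=\partial_\nu F,\qquad\zeta=\frac{i\delta}{2(-2+i\delta)}=-\frac{i\delta}4+O(\delta^2).$$
For real $\lambda$ we have $|\lambda-\zeta|^2\asymp\lambda^2+\delta^2$. Let $\psi_0$ be the orthogonal projection of $\partial_\nu F$ onto $\ker K^*$.

Suppose first that $\psi_0=0$. Since $\partial_\nu F$ is smooth, $|\langle\partial_\nu F,\varphi_j\rangle_*|\le C\|\varphi_j\|_{H^{-9/4}}$. Hence
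$$E_\delta\le C\delta(1+\|\psi_\delta\|_*^2)\le C(\delta+\mathcal D_\delta). \tag{4.3}$$
By (4.2), $E_\delta$ does not tend to infinity.

Suppose now that $\psi_0\ne0$. Then $\zeta\psi_\delta\to-\psi_0$. If $S\psi_0$ vanished outside some ball, it would vanish in the unbounded component of the complement. By (1.1), its interior Cauchy data on the outer boundary would vanish too. Then $S\psi_0$ would vanish in the domain, forcing $\psi_0=0$. So $|U_\delta(x)|\to\infty$ at arbitrarily distant points $x$, and again CALR does not occur. $\square$

The statement about lines after Theorem 1 follows in the same way. By continuity and compactness, $x+(h+ta)\nu$ is an admissible deformation of the graph of $h$ whenever $h$ is $C^2$-small.

## 5. Lower bounds and proof of Theorem 2(a)

In this section $P=P(0)$ and $A=A(0)$. Put
$$d_\delta(g)=\sum_j\frac{\delta}{\lambda_j^2+\delta^2}|\langle g,w_j\rangle|^2\le\mathcal D_\delta\,\|g\|_{5/4}^2. \tag{5.1}$$
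A *hyperbolic asymptotic cycle* is an embedded closed asymptotic curve, lying in the region of negative Gaussian curvature, whose return map has derivative different from $1$.

**Lemma 7.** *Suppose $\Sigma$ has a hyperbolic asymptotic cycle or is a torus (1.5). Then $\liminf_{\delta\to0}d_\delta(f)>0$ for some $f\in H^{5/4}$. On the torus, $f$ can be taken axially symmetric.*

*Proof.* **Step 1: a transport equation.** Let $\gamma$ be the cycle, or the circle $\theta=\pi/2$ on the torus. Choose coordinates $(s,y)$ near $\gamma=\{y=0\}$, with $s$ periodic and $d\sigma=ds\,dy$. On the torus take $s=\phi$ and $y=y(\theta)$.

Write $\mathrm{II}=h_{11}ds^2+2h_{12}\,ds\,dy+h_{22}dy^2$, so that $h_{11}(s,0)=0$. Let $(\xi,\eta)$ be the dual variables. By (2.3), near $y=0$, $\xi=0$, $\eta>0$,
$$p=\alpha(s)y+\beta(s)\xi/\eta+O(y^2+\xi^2/\eta^2),$$
where $(\alpha,\beta)$ is a positive multiple of $(\partial_yh_{11},-2h_{12})|_{y=0}$. Since $P$ is self-adjoint, the term of order $-1$ in its left symbol equals $(q(s)-\frac i2\beta'(s))/\eta$ at $y=\xi=0$, with $q$ real.

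For a symbol $b(s,\eta)\in S^m$ supported in $\eta\ge1$, put
$$I(b)=\chi(y)\int e^{iy\eta}b(s,\eta)\,d\eta,$$
where $\chi$ is a real cutoff equal to $1$ near $0$. The map $I$ is continuous from $S^m$ to $H^\mu$ for $\mu<-m-\frac12$.

Expand $P(e^{iy\eta}b)$, and convert each factor $y$ into $i\partial_\eta$ by integrating by parts (see [H, §18.2]). This gives
$$PI(b)=I(\mathcal Tb)+\mathcal Rb,\qquad\mathcal T=i\alpha\partial_\eta+\eta^{-1}\big(-i\beta\partial_s-\tfrac i2\beta'+q\big). \tag{5.2}$$
Up to a smooth function, the remainder has an amplitude of order $m-2$. Thus $\mathcal R:S^m\to H^\mu$ is continuous for $\mu<\frac32-m$.

We now solve $\mathcal T(B(s)\eta^{i\omega})=0$ with $\omega$ real and $B$ periodic.

* On the torus, $\beta=0$, while $\alpha\ne0$ and $q$ are constant by symmetry. Take $B=1$ and $\omega=q/\alpha$.
* On a cycle, $\beta$ never vanishes. The linearized equation of asymptotic curves is $y'=(\alpha/\beta)y$, so hyperbolicity means $\oint\alpha/\beta\,ds\ne0$. Take $B=|\beta|^{-1/2}\exp\big(i\int^s(\omega\alpha-q)/\beta\big)$, with $\omega$ chosen so that $\oint(\omega\alpha-q)/\beta\,ds=0$.

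In both cases $\Phi:=\oint\alpha|B|^2ds\ne0$.

**Step 2: approximate solutions with nonzero flux.** Put $b=B\eta^{i\omega}(1-\kappa(\eta))$ for $\eta>0$, and $b=0$ otherwise. Define
$$f=PI(b),\qquad W_R=I\big(\kappa(\eta/R)b\big).$$
By (5.2), $f\in H^{5/4}$. Also $\|W_R\|_{1/2}\le CR$.

The symbol $(1-\kappa(\eta/R))b$ is $O(R^{-3/2})$ in $S^{3/2}$. So for large $R$, (5.2) gives
$$PW_R-f=I\big(i\alpha R^{-1}\kappa'(\eta/R)b\big)+O_{H^{-1/2}}(R^{-3/2}).$$
Hence $\|PW_R-f\|_{-1/2}\le C/R$. By Plancherel's theorem,
$$\langle PW_R-f,W_R\rangle\to2\pi i\,\Phi\int_0^\infty\kappa'\kappa=-\pi i\Phi .$$
Since $\langle PW_R,W_R\rangle$ is real, $\operatorname{Im}\langle f,W_R\rangle\to\pi\Phi\neq0$.

**Step 3: the lower bound.** Since $PW_R\to f$ in $H^{-1/2}$, the function $f$ annihilates $\ker P\cap H^{1/2}$. Put
$$f_j=\langle f,w_j\rangle,\qquad x_j=\langle AW_R,w_j\rangle,\qquad r_j=\lambda_jx_j-f_j.$$
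Then $\sum|x_j|^2\le CR^2$ and $\sum|r_j|^2\le CR^{-2}$. Moreover
$$\langle f,W_R\rangle=\sum_jf_j\bar x_j=\sum_j\frac{\lambda_j|f_j|^2+\lambda_jf_j\bar r_j+\delta^2f_j\bar x_j}{\lambda_j^2+\delta^2}.$$
The first term of the numerator is real. By Cauchy–Schwarz,
$$|\operatorname{Im}\langle f,W_R\rangle|\le C\big(d_\delta(f)/\delta\big)^{1/2}(R^{-1}+\delta R).$$
Taking $R=\delta^{-1/2}$ proves the lemma. $\square$

**Lemma 8.** *In the setting of Lemma 7, suppose $\Sigma$ is connected and $Q$ is a closed ball. On any set of sufficiently small $\delta$ on which $\mathcal D_\delta$ is bounded,*
$$\sum_j\frac{\delta}{\lambda_j^2+\delta^2}\|u_j\|^2_{C(Q)}\ge c>0. \tag{5.3}$$
*On the torus the sum may be restricted to the axially symmetric plasmons.*

*Proof.* We have $u_j(z)=\langle w_j,\Lambda\Gamma_z\rangle$. The functions $\Lambda\Gamma_z$, $z\in Q$, span a dense subspace of $H^{5/4}$. Indeed, if $w$ annihilates them, then $S\Lambda w$ vanishes on $Q$, and hence on one whole side of $\Sigma$. Its boundary value is then zero. The boundary operator $S$ is elliptic and injective, so $w=0$.

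By (5.1), the seminorms $d_\delta^{1/2}$ are equicontinuous on $H^{5/4}$ for the $\delta$ in question. So some fixed finite combination $g=\sum c_m\Lambda\Gamma_{z_m}$ close to $f$ satisfies $d_\delta(g)\ge c>0$. Since $|\langle g,w_j\rangle|\le C\|u_j\|_{C(Q)}$, (5.3) follows.

On the torus, run the same argument with the sums restricted to the axially symmetric indices. This restriction does not change $d_\delta(f)$. $\square$

*Proof of Theorem 2(a).* Take a closed embedded space curve $\gamma(s)$, parametrized by arc length, whose curvature $\mathsf k$ and torsion $\tau$ never vanish. An example is a helix of radius $1/n$ that winds $n$ times around the unit circle, for large $n$. After dilation by $n$, it is locally $C^3$-close to a standard circular helix.

With Frenet frame $(\mathbf t,\mathbf n,\mathbf b)$, consider the thin annulus
$$Y(s,y)=\gamma+y\mathbf n+\tfrac12y^2\tau\mathbf b .$$
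Its unit normal is $\nu=\mathbf b-y\tau(\mathbf t+\mathbf n)+O(y^2)$. Thus
$$\nu\cdot Y_{ss}=y(\tau'-\mathsf k\tau)+O(y^2),\qquad \nu\cdot Y_{sy}=\tau+O(y).$$
So $\gamma$ is an asymptotic curve in the region of negative curvature. The linearized equation is $y'=\frac12(\mathsf k-\tau'/\tau)y$, with multiplier $\exp(\frac12\oint\mathsf k\,ds)>1$.

Thicken the annulus on one side and round the edges. This gives a domain with connected boundary and a hyperbolic asymptotic cycle. Hyperbolic cycles persist under $C^1$ perturbations of a line field, so such domains form a nonempty $C^3$-open set.

Let $\Omega$ belong to this set. For almost every small $t$, (4.2) and Lemma 8 give (5.3) on $\Omega_t$ along a sequence $\delta\to0$. Put $\mu(x)=\sum_{|\lambda_j|\le x}\|u_j\|^2_{C(Q)}$. Integrating by parts, the left side of (5.3) equals
$$\int_0^\infty\frac{2x^2}{(1+x^2)^2}\,\frac{\mu(\delta x)}{\delta x}\,dx .$$
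If the limsup in the theorem were zero, (1.2) would give $\mu(x)=o(x)$ as $x\to0$. The integral would then tend to zero by dominated convergence, a contradiction. $\square$

## 6. Proof of Theorem 3

Apply Proposition 5 to the reparametrizations of Lemma 4. For this family $\Omega_t=\Omega$ for all $t$. Therefore
$$\sup_{0<\delta<1}\mathcal D_\delta(\Omega)<\infty, \tag{6.1}$$
and $\mathcal N=\ker P\cap H^{1/2}$ is a finite-dimensional space of smooth functions.

**(d)** Repeat the proof of Theorem 1(b). If $\psi_0=0$, then $E_\delta$ is bounded by (4.3) and (6.1). If $\psi_0\ne0$, then $|U_\delta|\to\infty$ at arbitrarily distant points.

**(a), (b)** By (6.1) and (4.1),
$$\sum_{|\lambda_j|\le\delta}\|u_j\|_{C^k(Q)}^2\le C\delta.$$
With (1.2), this is the upper bound in (a). By dyadic summation, it also shows that the terms of (5.3) with $|\lambda_j|\notin[\delta/L,L\delta]$ contribute $O(1/L)$.

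Fix $L$ large. Lemma 8 then gives, for all small $\delta$,
$$\sum_{\substack{\delta/L\le|\lambda_j|\le L\delta\\ \varphi_j\text{ axially symmetric}}}\|u_j\|^2_{C(Q)}\ge c\delta .$$
All indices in this sum satisfy $j\asymp\delta^{-2}$. This proves the lower bound in (a).

By [FK], the $m$-th largest eigenvalue in modulus with an axially symmetric eigenfunction is $O(1/m)$. So the sum has $O(1/\delta)$ terms, and one of them is at least $c\delta^2$. This proves (b).

**(c)** Fix $0<\epsilon<\frac12$. The symbol $p$ is a positive multiple of $\xi_\phi^2+\ell(\theta)\xi_\theta^2$, so $\xi_\theta\ne0$ on $\{p=0\}$. Let $B$ be a symmetric classical operator of order $2\epsilon$ whose principal symbol equals $\sin\theta\,\operatorname{sgn}(\xi_\theta)|\xi_\theta|^{2\epsilon}$ near $\{p=0\}$.

On $\{p=0\}$, the principal symbol of $i[P,B]$ is a positive multiple of
$$(1-2\epsilon)\,2\ell\cos\theta+2\epsilon\,(2\ell\cos\theta-\ell'\sin\theta).$$
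This is positive by (2.2) and the inequality $\ell\cos\theta\ge0$. Gårding's inequality for $i[P,B]+MP\Lambda^{2\epsilon-1}P$, with $M$ large, gives
$$c\|w\|^2_{\epsilon-1/2}\le\langle i[P,B]w,w\rangle+M\|Pw\|^2_{\epsilon-1/2}+C\|w\|_{-2}^2 .$$

For $w=w_j$, the commutator term equals $\lambda_j\langle i[A,B]w_j,w_j\rangle$. It is therefore at most $C|\lambda_j|\|w_j\|_{\epsilon+1/2}\|w_j\|_{\epsilon-1/2}$. Also $\|Pw_j\|_{\epsilon-1/2}\le C|\lambda_j|\|w_j\|_{\epsilon+1/2}$.

The eigenvalue equation and ellipticity of $A$ give $\|w_j\|_{3/2}\le C/|\lambda_j|$. By interpolation, $\|w_j\|_{\epsilon+1/2}\le C|\lambda_j|^{-\epsilon}$. Hence
$$\|w_j\|_{\epsilon-1/2}\le C|\lambda_j|^{1-\epsilon}+C\|w_j\|_{-2}. \tag{6.2}$$

We claim that $\|w_j\|_{\epsilon-1/2}=O(|\lambda_j|^{1-\epsilon})$. With (4.1) and (1.2), this proves (c).

If the claim fails, then by (6.2) a subsequence of $w_j/\|w_j\|_{\epsilon-1/2}$ converges weakly in $H^{\epsilon-1/2}$ to some $v\ne0$. This limit satisfies $Pv=0$ and annihilates $A\mathcal N$.

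Let $g$ be smooth and annihilate $\mathcal N$. Expanding $x\in H^{1/2}$ in eigenfunctions and using Cauchy–Schwarz gives
$$|\langle g,x\rangle|^2\le C\,d_\delta(g)\big(\delta^{-1}\|Px\|^2_{-1/2}+\delta\|x\|^2_{1/2}\big).$$
Here $d_\delta(g)$ is bounded, by (5.1) and (6.1). Take $x=\kappa(\Lambda/R)v$ and $\delta=R^{-2}$. Then $\|x\|_{1/2}\le CR^{1-\epsilon}$. The commutator $[P,\kappa(\Lambda/R)]$ is $O(R^{-1-\epsilon})$ in $\Psi^\epsilon$, so $\|Px\|_{-1/2}\le CR^{-1-\epsilon}$.

Letting $R\to\infty$ gives $\langle g,v\rangle=0$. These functions $g$, together with $A\mathcal N$, span $C^\infty(\Sigma)$. So $v=0$, a contradiction. $\square$

## 7. Proof of Theorem 2(b)

Assume that $\Omega\subset\{x_3<0\}$ and that $\Sigma$ contains a disc of the plane $x_3=0$ centred at $0$. We may take $\beta<1$.

**Step 1: $K^*$ is injective.** Let $K^*\varphi=0$ and $u=S\varphi$. Let $\tilde u$ be the reflection of $u$ in the plane, and put $v=u-\tilde u$. Then $v$ is harmonic in $\Omega$, and by (1.1) it has zero Cauchy data on the disc. So $v=0$ in $\Omega$, and hence on $\Sigma$. Since $v$ is odd,
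$$\int_{\mathbb R^3}|\nabla v|^2=2\int_{\mathbb R^3}\nabla u\cdot\nabla\bar v=2\langle\varphi,v\rangle=0.$$
Thus $u$ is even.

By (1.1), exactly half of the Dirichlet energy of $u$ lies in $\Omega$. The other half then lies in the mirror image of $\Omega$. So $u$ vanishes near infinity, hence everywhere outside $\Omega$, and $\varphi=0$.

**Step 2: propagation of smallness.** For $x$ in the disc, the kernel of $K^*$ is $-y_3/(4\pi|x-y|^3)$. It vanishes when $y$ also lies in the disc. So for every $\psi\in H^{-1/2}$, the function $K^*\psi$ extends holomorphically to a fixed neighbourhood of $0$ in $\mathbb C^2$, where it is bounded by $C\|\psi\|_*$.

Interpolate between $H^{-1/2}$ and a high Sobolev norm. For every $\vartheta<1$ this gives, on a fixed smaller real disc,
$$|K^*\psi|\le C_\vartheta\|K^*\psi\|_*^\vartheta\|\psi\|_*^{1-\vartheta}. \tag{7.1}$$
Now set $x_2=0$ and apply the two-constants theorem in the upper and lower half-discs of the variable $x_1$. The harmonic measure of the diameter tends to $1$ at the centre. So for every $\vartheta<1$ there is $\rho>0$ such that (7.1) also holds for $x_2=0$ and complex $|x_1|<\rho$.

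**Step 3: contradiction.** Choose $\vartheta>1-\beta$, the corresponding $\rho$, and $z=(0,0,d)$ with $0<d<\rho$. Suppose that $\sum j^\beta|u_j(z)|^2<\infty$.

Put $F=\partial_\nu\Gamma_z$ and $F_j=\langle F,\varphi_j\rangle_*$. Green's formula and (1.1) give $|F_j|=|\frac12-\lambda_j|\,|u_j(z)|$. By (1.2), $\sum|\lambda_j|^{-2\beta}|F_j|^2<\infty$. Define
$$\psi_m=\sum_{2^{-m-1}<|\lambda_j|\le2^{-m}}\lambda_j^{-1}F_j\varphi_j .$$
Then $\|K^*\psi_m\|_*\le C2^{-m\beta}$ and $\|\psi_m\|_*\le C2^{m(1-\beta)}$. By Step 1, $F=\sum_mK^*\psi_m$.

By (7.1), the terms of this series are $O(2^{-m(\beta+\vartheta-1)})$, both on the smaller real disc and for $x_2=0$, $|x_1|<\rho$. So
$$F(x_1,0,0)=\frac{d}{4\pi(x_1^2+d^2)^{3/2}}$$
extends holomorphically to $|x_1|<\rho$. This is false at $x_1=id$. $\square$
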